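\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{A sharp upper bound for the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the squeezing function of a Dini-smooth domain sharply in terms of the size of its analytic discs. This strengthens the characterization of the ball by Diederich, Forn\ae ss and Wold. We also show that a bounded $\mathcal C^2$ domain biholomorphic to the ball is strongly pseudoconvex.
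\end{abstract}

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain, $\B$ the unit ball and $\D$ the unit disc. The squeezing function $S(z)$ is the supremum of those $s$ for which some injective holomorphic $f:\Omega\to\B$ satisfies $f(z)=0$ and $s\B\subset f(\Omega)$. It is biholomorphically invariant, and it takes the value $1$ only if $\Omega$ is biholomorphic to $\B$, see \cite{DGZ}. We write $d(z)$ for the boundary distance.

The following estimates are due to Forn\ae ss and Wold \cite{FW1} and to Diederich, Forn\ae ss and Wold \cite{DFW}, respectively.

\begin{theorem}\label{old}
{\rm(a)} If $\Omega$ is strongly pseudoconvex with $\mathcal C^4$ boundary, then $S\geq 1-Cd$ for some $C>0$.

{\rm(b)} If $\Omega$ has $\mathcal C^2$ boundary and is not biholomorphic to the ball, then $S\leq 1-cd$ for some $c>0$.
\end{theorem}

Nikolov and Andreev \cite{NA} observed that (b) holds near any Dini-smooth boundary point. Here Dini-smooth means that the boundary is $\mathcal C^1$ and that its normal has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.

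We replace the boundary distance in (b) by the square of
$$
\tau(z)=\sup\{|\varphi'(0)|:\ \varphi:\D\to\Omega\text{ holomorphic},\ \varphi(0)=z\}.
$$

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded domain with Dini-smooth boundary which is not biholomorphic to the ball. Then there is a constant $c>0$ such that
$$
S(z)\leq 1-c\,\tau(z)^2,\qquad z\in\Omega .
$$
\end{theorem}

No pseudoconvexity or type condition is assumed. If $n\geq2$ and the boundary is $\mathcal C^2$, then interior tangent balls give $\tau^2\geq cd$, and we recover Theorem \ref{old}(b). The new bound is of strictly larger order at every boundary point which is not strongly pseudoconvex. To make this precise, let $\lambda(p)$ be the smallest eigenvalue of the Levi form of the signed distance function at $p\in\partial\Omega$. We read $1/\lambda(p)$ as $+\infty$ if $\lambda(p)\leq0$.

\begin{corollary}\label{cor}
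Let $\Omega\subset\C^n$, $n\geq2$, be a bounded domain with $\mathcal C^2$ boundary.

{\rm(a)} If $\Omega$ is not biholomorphic to the ball, there is $c>0$ such that
$$
\liminf_{z\to p}\frac{1-S(z)}{d(z)}\geq\frac{c}{\lambda(p)}\qquad\text{for all }p\in\partial\Omega .
$$

{\rm(b)} If $\Omega$ is biholomorphic to the ball, or to any bounded strongly pseudoconvex domain with $\mathcal C^4$ boundary, then $\Omega$ is strongly pseudoconvex.

{\rm(c)} If $S(p_i)\geq1-Cd(p_i)$ for some $C$ and some sequence $p_i\to p\in\partial\Omega$, then $p$ is strongly pseudoconvex.
\end{corollary}

Part (c) is a converse to Theorem \ref{old}(a). Part (b) answers a question of Forn\ae ss and Wold \cite[Problem 4.5]{FW2}. For $\mathcal C^{2,\alpha}$ domains $\Omega$, (b) was proved, even with a $\mathcal C^2$ source, by Zimmer \cite{Z} in the convex case and by Qin \cite{Q} in general. Qin's main theorem says that a $\mathcal C^{2,\alpha}$ boundary point of a bounded pseudoconvex domain is strongly pseudoconvex if $S\to1$ along the whole inner normal. This fails for $\mathcal C^2$ boundaries \cite{FW2}. Part (c) requires a rate, but allows $\mathcal C^2$ boundaries and a single, possibly tangential, sequence. Our results assume regularity of the whole boundary, so they do not contain the local statements of \cite{NA} and \cite{Q}.

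Several ideas in the proof have predecessors. Embeddings are recentered at a fixed interior point as in \cite{DFW}. The rate at which normal lines approach each other was used for convex domains in \cite{Z}. Normal translations transported to the ball, and holomorphic conormals along boundary discs, occur in \cite{Q}.

Section 2 contains the proofs. In Section 3 we show that Theorem \ref{main} is sharp in the whole range $d\lesssim\tau^2\lesssim1$, that the factor $1/\lambda(p)$ is sharp, and that $\mathcal C^1$ boundary is not enough.

\section{Proof of the Theorem}

Let $k$ be the Kobayashi distance of $\B$, so that $k(0,\zeta)=\artanh|\zeta|$. We write $B(\zeta,R)$ for its balls, $\|\cdot\|$ for the Kobayashi length of a tangent vector of $\B$, and $|\cdot|$ for Euclidean and operator norms.

Let $\Omega$ be bounded and Dini-smooth, and fix $z_0\in\Omega$. Positive constants $c,C$ depend only on $\Omega$ and $z_0$ unless otherwise indicated. A \emph{chart of radius $R$ centered at $z$} is an injective holomorphic map $f:\Omega\to\B$ with
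$$
f(z)=0,\qquad B(0,R)\subset f(\Omega\setminus\{z_0\}).
$$
We always write $g=f^{-1}$. Let $m(R)$ be the supremum of $|g'(0)|$ over all charts of radius $R$, with $m(R)=0$ if there are none. It is finite and nonincreasing. Theorem \ref{main} will follow from this result:

\begin{theorem}\label{charts}
We have $m(R)\leq Ce^{-R}$ for $R\geq1$.
\end{theorem}

We will follow the inner normal from the center of a chart almost to its edge. The length of a constant vector will be shown to decay exponentially in the distance covered, at rate at least $1$. Since $\Omega$ is bounded, this forces the initial length to be large.

A chart $f$ of radius $R$ centered at $z$ has the following properties.

\begin{itemize}
\item[(A)] Let $b(\zeta)=R-k(0,\zeta)>0$. Composing with an automorphism of $\B$ gives a chart of radius $b(\zeta)$ centered at $g(\zeta)$. Hence $|g'(\zeta)W|\leq m(b(\zeta))\|W\|$.
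\item[(B)] $d(z)\leq\tau(z)\leq m(R)$, by the Schwarz lemma for $f\circ\varphi$.
\item[(C)] $R\leq k(0,f(z_0))$, which is at most the Kobayashi distance from $z$ to $z_0$ in $\Omega$. Hence $d(z)\to0$ uniformly as $R\to\infty$.
\item[(D)] $\liminf_{x\to\partial\Omega}k(0,f(x))\geq R$.
\end{itemize}

Choose a $\mathcal C^1$ defining function $\varrho$ such that $\nu=-\nabla\varrho/|\nabla\varrho|$ has a nondecreasing Dini modulus of continuity $\omega$ near $\partial\Omega$. Fix $\kappa>0$ so small that $|\nu(y)-\nu(x)|\leq1/10$ if $d(x)\leq\kappa$ and $|y-x|\leq3\kappa$. Let $d(x)\leq\kappa$, and let $\e$ be a unit vector with $|\e-\nu(x)|\leq1/10$. If $y\in\Omega$, $|y-x|\leq\kappa$, $|\arg\sigma|\leq\pi/3$ and $|\sigma|\leq2\kappa$, then differentiating $\varrho$ along a segment gives
\begin{equation}\label{cone}
y+\sigma\e\in\Omega,\qquad d(y+\sigma\e)\geq c|\sigma|.
\end{equation}
So for any chart $f$, the map $F(\sigma)=f(x+\sigma\e)$ satisfies on this sector
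\begin{equation}\label{speed}
\|F'(\sigma)\|\leq C/|\sigma|.
\end{equation}

We begin with two lemmas on the ball.

\begin{lemma}\label{schwarz}
Let $\phi:B(\zeta_0,s)\to\B$ be holomorphic and let $s'\geq1$. If $\zeta,\zeta'$ are within distance $s-s'$ of $\zeta_0$ and $W$ is a vector at $\zeta$, then
$$
k(\phi(\zeta),\phi(\zeta'))\leq k(\zeta,\zeta')+6e^{-2s'},\qquad
\log\|\phi'(\zeta)W\|\leq\log\|W\|+6e^{-2s'}.
$$
\end{lemma}

\begin{proof}
Take $\zeta_0=0$ and $\rho=\tanh s$. Then $k(\phi(\zeta),\phi(\zeta'))\leq k(\zeta/\rho,\zeta'/\rho)$, and $k(\zeta,\zeta/\rho)\leq(1-\rho)/(\rho-|\zeta|)\leq3e^{-2s'}$. The Schwarz lemma on $B(\zeta,s')$ gives $\|\phi'(\zeta)W\|\leq\|W\|\coth s'$.
\end{proof}

For $w\in\B$ we use the $1$-Lipschitz function
\begin{equation}\label{P}
P_w(\zeta)=\log\cosh k(\zeta,w)=\log\frac{|1-\langle\zeta,w\rangle|}{\sqrt{(1-|\zeta|^2)(1-|w|^2)}}.
\end{equation}

\begin{lemma}\label{sub}
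Let $F$ be a holomorphic map from a plane domain to $\B$. Let $a$ be either $P_{w'}\circ F$ for some $w'$, or $\log\|W\|$ for a holomorphic vector field $W\not\equiv0$ along $F$. Then $a-P_w\circ F$ is subharmonic for every $w$. If $t>0$ and the domain contains the disc $|\sigma-t|\leq t/2$, then
$$
a(t)\leq\max_{|\sigma-t|=t/2}a(\sigma)-\tfrac18t^2\|F'(t)\|^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{P}, $P_{w'}-P_w$ is pluriharmonic. This settles the first case and shows that the choice of $w$ does not matter. In the second case we check the submean inequality at a point $\sigma_0$, and may assume $w=F(\sigma_0)=0$. Then $a-P_0\circ F\geq\log|W|$, with equality at $\sigma_0$, which suffices.

For the last claim take $w=F(t)=0$. We have $P_0(\zeta)\geq|\zeta|^2/2$, and the mean of $|F|^2$ over the circle is at least $t^2|F'(t)|^2/4$.
\end{proof}

The image of a normal line may move very slowly during many scales. The next lemma limits the effect of such scales.

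\begin{lemma}\label{scales}
There are $r\in(0,1/2)$, an integer $M\geq2$ and $R_1$ with the following property. Let $f$ be a chart of radius $R\geq R_1$ centered at $x$, let $\e$ be a unit vector with $|\e-\nu(x)|\leq1/10$, and put $F(t)=f(x+t\e)$. There is a first $T>0$ with $k(0,F(T))=r$, and $T\to0$ uniformly as $R\to\infty$. Set
$$
t_i=M^iT,\qquad q_i=t_i\|F'(t_i)\|,\qquad i=0,-1,-2,\dots
$$
Then the arc $F([t_i,t_{i+1}])$ has length at most $Cq_i$, and
$$
\sum_{i<0}\sqrt{q_i}\leq C,\qquad \max_{i<0}q_i\geq c .
$$
\end{lemma}

\begin{proof}
As long as $t\leq\kappa$ and $k(0,F(t))\leq1$, the point $x+t\e$ is the center of a chart of radius $R-1$, and $d(x+t\e)\geq ct$. By (C), if $R_1$ is large, then $T$ exists for every $r\leq1$, is less than $\kappa$, and tends to $0$ as $R\to\infty$.

By the Schwarz lemma there is a fixed $r_0\in(0,1/2)$ with $|g(\zeta)-x|\leq\kappa$ for $|\zeta|<r_0$. Thus $\phi_s(\zeta)=f(g(\zeta)+s\e)$ maps $r_0\B$ into $\B$ for $0\leq s\leq T$. Let $r\leq r_0/2$, $K=2/r_0$, $A(s)=\phi_s'(0)$, and fix an integer $M>2K$. For $s,t\geq0$ with $s+t\leq T$ we have $\phi_{s+t}=\phi_s\circ\phi_t$ near $0$ and $F(s+t)=\phi_s(F(t))$. The Schwarz and Cauchy estimates give $|A(s)|\leq K$, $\|F'(s+t)\|\leq K\|F'(t)\|$ and
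\begin{equation}\label{semi}
A(s+t)=A(s)A(t)+O(r),\qquad F'(s+t)=(A(s)+O(r))F'(t).
\end{equation}
In particular the length estimate holds.

Call $i\leq-2$ \emph{critical} if $q_{i+1}>q_i/2$ and $q_{i+2}<2q_{i+1}$. We claim that for some $r$ the number of critical indices is uniformly bounded. Otherwise there is a sequence of examples with $r\to0$ in which this number tends to infinity. In each we pick critical times $s_0<\dots<s_n$ among the $t_i$, so that all ratios $s_{l+1}/s_l$ and $T/s_n$ tend to infinity. Pass to a subsequence with $A(s_l)\to A_l$ and $F'(s_l)/|F'(s_l)|\to X_l$.

By \eqref{semi}, $A(js_l)\to A_l^j$ for each $j\in\mathbb N$, so $|A_l^j|\leq K$. Hence $\C^n=E_l\oplus N_l$, where $A_l^j\to0$ on $N_l$, and $A_l$ acts on $E_l$ diagonalizably with unimodular eigenvalues. A subsequence of the powers of $A_l$ tends to the identity on $E_l$. Therefore $|A_l^jv|\geq|v|/K$ for $v\in E_l$ and all $j$.

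Let $v=A_l^{M-1}X_l$. Since $s_l$ is critical, \eqref{semi} gives
$$
|v|\geq\frac1{2M},\qquad |A_l^{M^2-M}v|\leq\frac2M|v|<\frac{|v|}K .
$$
So the range of $A_l$ contains $E_l$ and also $v\notin E_l$. Thus $\rank A_l>\dim E_l$. On the other hand, the first formula in \eqref{semi} gives $|A_{l+1}X|\leq K|A_l^jX|$ for all $X$ and $j$. So $A_{l+1}$ vanishes on $N_l$, and $\rank A_{l+1}\leq\dim E_l$. We obtain $n\geq\rank A_0>\dots>\rank A_n\geq1$, which is impossible. This proves the claim, and we fix $r$.

Along a run of noncritical indices, $q_i$ first decreases and then increases, by a factor of at least $2$ in all steps but one. Since $q_i\leq C$ by \eqref{speed}, we get $\sum\sqrt{q_i}\leq C$. Finally, $r\leq C\sum_{i<0}q_i\leq C\max_{i<0}\sqrt{q_i}$.
\end{proof}

Next we deal with analytic discs in the boundary.

\begin{lemma}\label{field}
Let $f_j$ be charts with radii tending to infinity and let $X_j$ be unit vectors. Suppose that $\varphi_j(\xi)=g_j(\xi X_j)$ converges locally uniformly on $\D$ to $\varphi$. Then $\varphi(\D)\subset\partial\Omega$, and there is a holomorphic $V:\D\to\C^n$ with $V(0)=\nu(\varphi(0))$ and $\langle V,\nu\circ\varphi\rangle>0$.
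\end{lemma}

\begin{proof}
The first claim follows from (A) and (C). Write $\ell(V)=\langle V,\nu\circ\varphi\rangle$. Let $\Delta\Subset\D$ be a disc and let $V$ be holomorphic near $\overline\Delta$. We show first that
\begin{equation}\label{principle}
\re\ell(V)>0\text{ on }\partial\Delta\quad\Longrightarrow\quad\re\ell(V)\geq0\text{ on }\Delta .
\end{equation}
There is a sector $\Sigma=\{|\arg\sigma|<\alpha,\ 0<|\sigma|<\alpha\}$ such that $\varphi_j(\xi)+\sigma V(\xi)\in\Omega$ for $\xi\in\partial\Delta$, $\sigma\in\Sigma$ and all large $j$. Suppose that $\re\ell(V)<0$ at $\xi_1\in\Delta$. Put $y_j=\varphi_j(\xi_1)$ and $d_j=d(y_j)$. The map $h_j(\sigma)=f_j(y_j+\sigma V(\xi_1))$ is defined on the disc $|\sigma|<d_j/|V(\xi_1)|$.

Now take the Poisson integral at $\xi_1$ of $f_j(\varphi_j(\xi)+\sigma V(\xi))$ over $\xi\in\partial\Delta$. It is holomorphic in $\sigma\in\Sigma$, has values in $\B$, and equals $h_j(\sigma)$ for small $\sigma$. So $h_j$ extends to a map into $\B$ on the union of the disc and $\Sigma$. The ray $y_j+tV(\xi_1)$ leaves $\Omega$ at a time $O(d_j)$, and the corresponding segment has bounded Poincar\'e length in this union. Since $h_j(0)=\xi_1X_j$, this contradicts (D) and proves \eqref{principle}.

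It follows that $\arg\ell(V)$ is harmonic wherever $\ell(V)\neq0$. Indeed, let $\theta$ be a continuous branch on $\overline\Delta$. Choose a polynomial $h$ with $|\theta-\im h|<\epsilon$ on $\partial\Delta$. Applying \eqref{principle} to $e^{-h\pm i(\pi/2-\epsilon)}V$ gives $|\theta-\im h|\leq\epsilon$ on $\Delta$, first modulo $2\pi$ and then exactly, by continuity. Let $\epsilon\to0$.

Locally choose a constant vector $Y$ with $\ell(Y)\neq0$. For holomorphic $W$ and small $s\in\C$, the function $\arg(1+s\,\ell(W)/\ell(Y))$ is harmonic. Dividing by $|s|$ and letting $s\to0$ along both axes, we see that $\ell(W)/\ell(Y)$ is harmonic. Take $W=X$ and $W=\xi X$ with $X$ constant. Both $\ell(X)/\ell(Y)$ and $\xi\,\ell(X)/\ell(Y)$ are then harmonic, so $\ell(X)/\ell(Y)$ is holomorphic.

Thus the kernels of $\ell$ form a holomorphic subbundle of $\D\times\C^n$. Over the disc it is trivial and has a trivial holomorphic complement. So there is a holomorphic $V_0$ with $V_0(0)=\nu(\varphi(0))$ and $\ell(V_0)$ nowhere zero. Take $V=e^{-h}V_0$, where $h$ is holomorphic, $\im h=\arg\ell(V_0)$ and $h(0)=0$.
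\end{proof}

We can now prove Theorem \ref{charts} with some positive exponent.

\begin{lemma}\label{rough}
There is $\gamma>0$ such that $m(R)\leq Ce^{-\gamma R}$ for $R\geq1$.
\end{lemma}

\begin{proof}
It suffices to find $\theta<1$ with $m(R)\leq\theta\, m(R-1)$ for all large $R$. If there is none, we have charts $f_j$ of radii $R_j\to\infty$ and unit vectors $X_j$ such that
$$
m_j:=|g_j'(0)X_j|\geq(1-o(1))\,m(R_j-1)>0.
$$
We may assume that $\varphi_j(\xi)=g_j(\xi X_j)$ converges to a map $\varphi$. If $m(R)\to0$, then $\varphi$ is constant by (A), and we take $V\equiv\nu(\varphi(0))$. Otherwise the $m_j$ are bounded away from $0$, and we take $V$ from Lemma \ref{field}.

Fix $s<1$. There is $\sigma_0>0$ such that, for large $j$,
$$
G_j(\xi,\sigma)=f_j(\varphi_j(\xi)+\sigma V(\xi))
$$
is defined for $|\xi|\leq s$, $|\arg\sigma|\leq\pi/4$, $|\sigma|\leq\sigma_0$. Put $F_j=G_j(0,\cdot)$ and $W_j=\partial_\xi G_j(0,\cdot)$. The Schwarz lemma gives $\|W_j\|\leq1/s$. By Lemma \ref{scales} there are times $\sigma_j\to0$ with $k(0,F_j(\sigma_j))\leq1$ and $\sigma_j\|F_j'(\sigma_j)\|\geq c$, where $c$ does not depend on $s$. Lemma \ref{sub} gives $\|W_j(\sigma_j)\|\leq e^{-c^2/8}/s$. In both cases $\sigma_jV'(0)=o(m_j)$. Hence, by (A),
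$$
(1+o(1))m_j=|\varphi_j'(0)+\sigma_jV'(0)|=|g_j'(F_j(\sigma_j))W_j(\sigma_j)|\leq m(R_j-1)\frac{e^{-c^2/8}}s .
$$
For $s$ close to $1$ this is a contradiction.
\end{proof}

Let $R_0$ be a large constant, to be fixed in Lemma \ref{geodesic}. Let $f$ be a chart of radius $R>R_0+1$ centered at $z$, and put
$$
\e=\nu(z),\qquad F(\sigma)=f(z+\sigma\e),\qquad \phi_\sigma(\zeta)=f(g(\zeta)+\sigma\e).
$$
Then $\phi_\sigma(F(\sigma'))=F(\sigma'+\sigma)$ where defined. Integrating (A) along a geodesic and using Lemma \ref{rough}, we get
\begin{equation}\label{diam}
|g(\zeta')-g(\zeta)|\leq Ce^{-\gamma(b(\zeta)-k(\zeta,\zeta'))}\qquad\text{if }k(\zeta,\zeta')\leq b(\zeta)-1 .
\end{equation}
By \eqref{cone} and (B) there is a first $T$ with $b(F(T))=R_0$, and
\begin{equation}\label{time}
t\leq Ce^{-\gamma b(F(t))},\qquad0\leq t\leq T .
\end{equation}
We take $R_0$ so large that $T\leq\kappa/2$ and that $g$ maps $B(0,R-R_0/2)$ to within $\kappa$ of $z$. Then $\phi_\sigma$ is defined on this ball for $|\arg\sigma|\leq\pi/3$, $|\sigma|\leq2\kappa$. At points of $F([0,T])$ it satisfies Lemma \ref{schwarz} with error $6e^{-R_0}$.

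Let $u_0=0$, and let $u_{l+1}$ be the first time after $u_l$ at which $F$ is at distance $r$ from $\zeta_l:=F(u_l)$. We stop at the last $u_N\leq T$, so that
$$
R-R_0-1\leq k(0,\zeta_N)\leq R-R_0 .
$$
After recentering, Lemma \ref{scales} applies to each interval $[u_l,u_{l+1}]$.

\begin{lemma}\label{geodesic}
If $R_0$ is large enough, then for $l\leq l'\leq l''$ we have
$$
k(\zeta_l,\zeta_{l'})\geq c(l'-l)-C,\qquad
k(\zeta_l,\zeta_{l''})\geq k(\zeta_l,\zeta_{l'})+k(\zeta_{l'},\zeta_{l''})-C .
$$
\end{lemma}

\begin{proof}
Let $l<l'$, $T'=u_{l'}$ and $a=P_{\zeta_{l'}}\circ F$. Apply $\phi_\sigma$ to $F(t)$ and $F(T')$, and use \eqref{speed}. For $0\leq t\leq T'$, $|\arg\sigma|\leq\pi/3$ and $|\sigma|\leq2T'$ this gives
$$
a(t+\sigma)\leq a(t)+6e^{-R_0}+C|\sigma|/T' .
$$
Let $l\leq i<l'$. By Lemma \ref{scales} there is $s\in(0,u_{i+1}-u_i)$ with $s\|F'(u_i+s)\|\geq c$. We use Lemma \ref{sub} on the circle of radius $s/2$ about $u_i+s$, and then the last inequality from $u_i+s$ to $u_{i+1}$. The result is
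$$
a(u_{i+1})\leq a(u_i)-c^2/8+12e^{-R_0}+C(u_{i+1}-u_i)/T' .
$$
Fix $R_0$ with $12e^{-R_0}\leq c^2/16$. Summing over $i$ and using $a(u_{l'})=0$ gives the first claim.

So $(\zeta_l)$ is a quasi-geodesic with uniform constants. The space $(\B,k)$ is Gromov hyperbolic. By stability of quasi-geodesics \cite[III.H.1.7]{BH}, $\zeta_{l'}$ lies within a uniform distance of the geodesic segment from $\zeta_l$ to $\zeta_{l''}$. This gives the second claim.
\end{proof}

From now on, $X$ is a unit vector with $|f'(z)X|=1/|g'(0)|$, and
$$
a(\sigma)=\log\|f'(z+\sigma\e)X\| .
$$
The derivative of $\phi_\sigma$ carries $f'(z+\sigma'\e)X$ to $f'(z+(\sigma'+\sigma)\e)X$. So Lemma \ref{schwarz} bounds $a(\sigma'+\sigma)-a(\sigma')$ from above. The sharp exponent comes from using nearly imaginary $\sigma$.

\begin{lemma}\label{step}
There are constants $\beta,L_0>0$ with the following property. Let $l<l'\leq N$, $w=\zeta_{l'}$ and $L=k(\zeta_l,w)$, and suppose that $L_0\leq L\leq b(\zeta_l)/10$. Put $\delta=e^{-\beta L}$ and $\Phi=a-P_w\circ F$. Then
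$$
\Phi(u_{l+1})-\Phi(u_l)\leq C\big(\omega(3\delta)+\delta^{1/4}\big).
$$
\end{lemma}

\begin{proof}
Let $T'=u_{l'}$. By \eqref{speed}, $L-1\leq C\log(T'/u_{l+1})$. We also have $b(w)\geq9L$. Take $\beta$ small and then $L_0$ large. Using \eqref{diam} and \eqref{time}, we get
$$
u_{l+1}\leq\delta^4T',\qquad T'\leq\delta,\qquad |g-z|\leq2\delta\ \text{ on }B(\zeta_l,5L),
$$
and $\eta:=\omega(3\delta)\leq1/4$. Within distance $3\delta$ of $z$ we have $|\nu-\e|\leq\eta$. There $\varrho$ is nonincreasing in the direction $\sigma\e$ if $\re\sigma\geq\eta|\sigma|$. Hence $\phi_\sigma$ is defined on $B(\zeta_l,5L)$ whenever
$$
\re\sigma\geq\eta|\sigma|,\qquad|\sigma|\leq\delta .
$$
On $B(\zeta_l,2L)$ it satisfies Lemma \ref{schwarz} with error at most $\delta^4$.

Let $t_i,q_i$ be given by Lemma \ref{scales} for the interval $[u_l,u_{l+1}]$. We claim that
\begin{equation}\label{piece}
\Phi(u_l+t_{i+1})-\Phi(u_l+t_i)\leq C(\eta\sqrt{q_i}+\sqrt\delta).
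\end{equation}
Write $t=t_i$, $q=q_i$, $v=u_l+t$ and $\Lambda=\delta^{-2}$, so that $\Lambda t\leq\delta^2T'$. For $|\arg\sigma|\leq\pi/4$ and $|\sigma|\leq\Lambda t$, \eqref{speed} gives
$$
k(F(v),F(v+\sigma))\leq C\log(1+|\sigma|/t).
$$
So $F(v+\sigma)\in B(\zeta_l,2L)$ if $\beta$ is small enough. For $0\leq s\leq\Lambda t$ put $\Psi(s)=\Phi(v+s)-\Phi(v)$. Using $\phi_s$ and \eqref{speed}, we obtain
\begin{equation}\label{crude}
\Psi(s)\leq\delta^4+C\log(1+s/t),\qquad
\|F'(v+s)\|\leq C\min(1/s,\,q/t).
\end{equation}

Now let $\delta^2t\leq s\leq\Lambda t/2$, and set
$$
\sigma=s+\tfrac s2e^{i\theta},\qquad\sigma_1=\eta s+i\im\sigma,\qquad s_\pm=\re\sigma\pm\eta s\in[s/4,2s].
$$
Both $\phi_{\sigma_1}$ and $\phi_{\bar\sigma_1}$ are defined on $B(\zeta_l,5L)$. The first sends $F(v+s_-)$ to $F(v+\sigma)$, so
$$
a(v+\sigma)\leq a(v+s_-)+\delta^4 .
$$
The second sends $F(v+\sigma)$ to $F(v+s_+)$. It sends $w$ to $F(T'+\bar\sigma_1)$, which is within $Cs/T'\leq C\delta^2$ of $w$. So
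$$
P_w(F(v+s_+))\leq P_w(F(v+\sigma))+C\delta^2 .
$$
By \eqref{crude}, the distance between $F(v+s_+)$ and $F(v+s_-)$ is at most $C\eta\min(1,qs/t)\leq C\eta\sqrt{qs/t}$. Also $\delta^2\leq\delta\sqrt{s/t}$. Since $\Phi$ is subharmonic by Lemma \ref{sub}, these estimates give
\begin{equation}\label{mean}
\Psi(s)\leq\frac1{2\pi}\int_0^{2\pi}\Psi\big(s(1+\tfrac12\cos\theta-\eta)\big)\,d\theta+C(\eta\sqrt q+\delta)\sqrt{s/t}.
\end{equation}

Consider on $[0,\Lambda t]$ the continuous function
$$
\Psi(s)-C_1(\eta\sqrt q+\sqrt\delta)\sqrt{s/t},
$$
where $C_1$ is a large constant. The mean of $(1+\frac12\cos\theta)^{1/2}$ is strictly less than $1$. So by \eqref{mean} this function cannot attain its maximum in $[\delta^2t,\Lambda t/2]$. By \eqref{crude} it is negative on $[\Lambda t/2,\Lambda t]$ and at most $C\delta^2$ on $[0,\delta^2t]$. Hence it is at most $C\delta^2$ everywhere. Taking $s=(M-1)t$ proves \eqref{piece}.

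We use \eqref{piece} for the indices with $q_i>\sqrt\delta$. Since $\sum\sqrt{q_i}\leq C$, there are at most $C\delta^{-1/4}$ of them, and they contribute at most $C(\eta+\delta^{1/4})$. The rest of $[u_l,u_{l+1}]$ consists of at most $C\delta^{-1/4}$ intervals. On each of these $a$ increases by at most $\delta^4$. Their images have total length at most $C\sum_{q_i\leq\sqrt\delta}q_i\leq C\delta^{1/4}$, which bounds the change of $P_w\circ F$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charts}]
We may assume $R>R_0+1$. Let $w_*=\zeta_N$, $\Phi_*=a-P_{w_*}\circ F$ and $K_l=k(\zeta_l,w_*)$. Lemma \ref{geodesic} gives $K_l\geq c(N-l)-C$ and $b(\zeta_l)\geq K_l-C$.

Suppose that $N-l$ exceeds a large constant. Choose $l'\in(l,N]$ so that $L=k(\zeta_l,\zeta_{l'})$ is within $1$ of $K_l/20$. Then $L\geq c(N-l)$, and Lemma \ref{step} applies with $w=\zeta_{l'}$.

To pass from $w$ to $w_*$, move $\zeta_l$ to the origin by an automorphism. Then \eqref{P} shows that $P_w-P_{w_*}$ changes by at most $C|w-w_*|$ between $\zeta_l$ and $\zeta_{l+1}$. Moreover, by Lemma \ref{geodesic},
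$$
|w-w_*|^2\leq2|1-\langle w,w_*\rangle|=\frac{2\cosh k(w,w_*)}{\cosh L\,\cosh K_l}\leq Ce^{-2L}.
$$
Therefore
$$
\Phi_*(u_{l+1})-\Phi_*(u_l)\leq C\big(\omega(3e^{-c(N-l)})+e^{-c(N-l)}\big).
$$
By the Dini condition, the sum of these terms is uniformly bounded. There are boundedly many remaining indices $l$. For each of them $\Phi_*$ increases by at most $6e^{-R_0}+r$. Hence $\Phi_*(u_N)\leq\Phi_*(0)+C$, that is,
$$
a(u_N)\leq-\log|g'(0)|-\log\cosh k(0,\zeta_N)+C\leq-\log|g'(0)|-R+C .
$$
Finally, (A) gives $1=|X|\leq m(1)e^{a(u_N)}$. Thus $|g'(0)|\leq Ce^{-R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Omega$ is not biholomorphic to the ball, $R_*=\artanh S(z_0)$ is finite. Let $0<R<\artanh S(z)$. Choose an injective $f:\Omega\to\B$ with $f(z)=0$ and $B(0,R)\subset f(\Omega)$. Recentering at $z_0$ shows that $R-k(0,f(z_0))\leq R_*$. So if $R-R_*\geq1$, then $f$ is a chart of radius $R-R_*$, and (B) and Theorem \ref{charts} give $\tau(z)\leq Ce^{R_*-R}$. If $R-R_*<1$, the same estimate holds because $\tau$ is bounded. Letting $R\to\artanh S(z)$, we get $\tau(z)^2\leq Ce^{2R_*}(1-S(z))$.
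\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\varrho$ be the signed distance, which is $\mathcal C^2$ near $\partial\Omega$, and let $\mathcal L$ be its complex Hessian. Let $\lambda_1>\lambda_2>\max(\lambda(p),0)$. For $z$ near $p$ choose a unit vector $X$ with $\partial\varrho_z(X)=0$ and $\mathcal L_z(X)\leq\lambda_2$. Put $\mu=\sum\varrho_{z_jz_k}(z)X_jX_k$. Then, uniformly in $z$,
$$
\varrho(z+\xi X+\mu\xi^2\nu(z))=-d(z)+\mathcal L_z(X)|\xi|^2+o(|\xi|^2).
$$
For $z$ close to $p$ this is negative when $|\xi|^2<d(z)/\lambda_1$. Hence
\begin{equation}\label{levi}
\liminf_{z\to p}\tau(z)^2/d(z)\geq1/\lambda(p).
\end{equation}
Together with Theorem \ref{main} this proves (a).

For (b), let $h:D\to\Omega$ be biholomorphic, and let $d_D$ be the boundary distance in $D$. Constants may now depend on $h$ and $D$. We have
\begin{equation}\label{half}
\tau(h(x))^2\leq Cd_D(x).
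\end{equation}
If $\Omega$ is not biholomorphic to the ball, this follows from Theorems \ref{old}(a) and \ref{main}. Otherwise we take $D=\B$ and $z_0=h(0)$. Then $h(x)$ is the center of a chart of radius $k(0,x)$, and Theorem \ref{charts} applies. From \eqref{half} we get $|h'|\leq\tau(h)/d_D\leq Cd_D^{-1/2}$.

Since $\Omega$ is pseudoconvex, $-\log d$ is plurisubharmonic. So near $\partial\Omega$ we have $\mathcal L\geq0$ on $\ker\partial\varrho$, and thus $\mathcal L(X)\geq-C|X|\,|\partial\varrho(X)|$ for all $X$. Fix a small $r_1>0$. For $q\in\partial D$ with inner unit normal $\nu_q$ put
$$
U(\xi)=\varrho\big(h(q+r_1(1-\xi)\nu_q)\big)<0,\qquad\xi\in\D .
$$
Uniformly in $q$, we have $\Delta U\geq-C_1(1-|\xi|)^{-1/2}|\nabla U|$, and $U\leq-c$ on $|\xi|=1/2$. Let
$$
H(\xi)=\int_{|\xi|}^1\exp(C_2\sqrt{1-s})\,ds,\qquad C_2>2C_1+4 .
$$
On $1/2\leq|\xi|<1$ it satisfies $\Delta H>C_1(1-|\xi|)^{-1/2}|\nabla H|$. At a critical point of $U+\epsilon H$ we have $|\nabla U|=\epsilon|\nabla H|$, and so $\Delta(U+\epsilon H)>0$. Thus $U+\epsilon H$ has no local maximum in the open annulus. For a small $\epsilon>0$ independent of $q$, it follows that $U\leq-\epsilon H\leq-\epsilon(1-|\xi|)$ there. Taking $\xi$ real gives $d(h(x))\geq cd_D(x)$ near $\partial D$. Now \eqref{half} gives $\tau^2\leq Cd$, and \eqref{levi} gives $\lambda>0$ on $\partial\Omega$.

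Part (c) follows from (b) if $\Omega$ is biholomorphic to the ball, and from (a) otherwise.
\end{proof}

\section{Two examples}

We use coordinates $(z,w)\in\C^{n-1}\times\C$, where $n\geq2$ and $w=u+iy$.

The first example shows that our estimates are sharp. Let $\Omega$ be a bounded $\mathcal C^\infty$ convex domain which is contained in the convex set
$$
\{|z|<1,\ u>y^2/(1-|z|^2)\}
$$
and coincides with it near $0$. For small $s$, the point $p_s=(0,s^2+is)$ lies on $\partial\Omega$, and $\lambda(p_s)\asymp s^2$. Since $\lambda(0)=0$, Corollary \ref{cor}(b) shows that $\Omega$ is not biholomorphic to the ball.

For small $s>0$ put $W=(1+2is)(w-s^2-is)/s^2$. Then
$$
s^2(\re W-|z|^2)=u-\frac{y^2}{1-|z|^2}+\frac{(y-s+s|z|^2)^2}{1-|z|^2}.
$$
So $\Omega$ lies in $G=\{\re W>|z|^2\}$, which is biholomorphic to the ball. On $G$ we have $|z|^2\leq|W|$ and $|y-s|\leq s^2|W|$. The last term above is therefore at most $8s^2|W|^2$ when $|W|\leq1/2$. Hence, for a large $A$ independent of $s$,
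$$
E=\{\re W-|z|^2>A|W|^2\}\subset\Omega\subset G .
$$
Let $x$ be the point $z=0$, $W=\epsilon$, where $0<\epsilon<1/(4A)$. The Kobayashi distance $k_G$ from $x$ to a point of $G\setminus E$ satisfies
$$
\cosh^2k_G=\frac{|W+\epsilon|^2}{4\epsilon(\re W-|z|^2)}\geq\frac1{4A\epsilon}.
$$
Thus $1-S(x)\leq4A\epsilon$. The set $\{W=\epsilon,\ |z|^2<\epsilon/2\}$ lies in $E$, so $\tau(x)^2\geq\epsilon/2$. The point $x$ is on the inner normal at $p_s$, and $d(x)\asymp\epsilon s^2$. Combining this with Theorem \ref{main}, we find
$$
1-S(x)\asymp\tau(x)^2\asymp\epsilon,\qquad\frac{1-S(x)}{d(x)}\asymp\frac1{s^2}\asymp\frac1{\lambda(p_s)} .
$$
The small parameters $\epsilon$ and $s$ are independent. So Theorem \ref{main} is sharp throughout the range $d\lesssim\tau^2\lesssim1$, and Corollary \ref{cor}(a) is sharp as well.

The second example adapts the planar one in \cite{DFW}. Let $\Omega_1\subset\{u>0,\ |w|<1/10\}$ be a bounded $\mathcal C^\infty$ strongly convex domain, not biholomorphic to the ball, with $0\in\partial\Omega_1$. Near $0$ it is given by $u>\psi(z,y)$, where $\psi\asymp|z|^2+y^2$. Let $\Omega$ be its image under
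$$
(z,w)\mapsto(Z,w)=(z\log(1/w),w).
$$
Then $\Omega$ is bounded, and its boundary is smooth away from $0$. Near $0$ the boundary is given by $u=\psi(Z/\log(1/w),y)$. At solutions of this equation we have $|z|^2+y^2\leq C|w|$, so the gradient of the right side in $(Z,w)$ is $O(1/|\log w|)$. Hence each small $(Z,y)\neq0$ gives exactly one small solution $u(Z,y)>0$. This function and its gradient tend to $0$ at the origin, so $\partial\Omega$ is $\mathcal C^1$.

At the points $(0,t)$, Theorem \ref{old}(a) for $\Omega_1$ gives $1-S\leq Ct$. The discs in $\{w=t\}$ give $\tau^2\geq ct\log^2(1/t)$. So Theorem \ref{main} does not extend to $\mathcal C^1$ boundaries.

\end{document}
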